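\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\riem}{\widehat{\C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Bif}{\mathrm{Bif}}

\title[Computability of bifurcation loci]{Non computable bifurcation loci and the Brjuno sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

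\begin{abstract}
We show that if a computable family of rational maps has a persistent cycle whose rotation number has a finite, non computable Brjuno sum, then no piece of its bifurcation locus is Turing computable. A dense set of such rotation numbers can be computed in polynomial time. In the absence of invariant line fields, this is the only obstruction for the family $\lambda z+bz^2+z^3$, $|\lambda|=1$, and for its analogues of higher degree.
\end{abstract}

\maketitle

\section{Introduction}

For a holomorphic family $f_t$ of rational maps, the \emph{bifurcation locus} $\Bif$ is the set of parameters near which the Julia set $J(f_t)$ fails to move continuously. The best known example is the boundary of the Mandelbrot set $\M$, which arises from the family $z^2+c$. Our picture of such sets comes from computers, and Penrose \cite{Pen} asked whether $\M$ can in fact be produced by an algorithm. Hertling \cite{Her} proved that $\M$ and $\partial\M$ are computable if hyperbolicity is dense in the quadratic family.

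Coronel, Rojas and Yampolsky \cite{CRY} found a family which behaves differently. Let $\M_\lambda$ be the connectedness locus of
$$f_b(z)=\lambda z+bz^2+z^3,\qquad b\in\C,$$
where $\lambda=e^{2\pi i\theta}$ and $\theta$ is real. They proved that the bifurcation locus $\partial\M_\lambda$ is not computable for some computable $\lambda$. Their proof starts from a non computable Julia set $J(\lambda z+z^2)$ of Braverman and Yampolsky \cite{BY}, and makes effective the embedding of this set into $\partial\M_\lambda$ found by Buff and Henriksen \cite{BH}. It depends on the combinatorics of this particular family.

We show that the obstruction is arithmetic, and that the choice of the family plays no role. For an irrational $\theta$ with continued fraction convergents $p_n/q_n$, the \emph{Brjuno sum} and its tails are
$$\B(\theta)=\sum_{j\ge0}\frac{\log q_{j+1}}{q_j},\qquad \B_n(\theta)=\sum_{j\ge n}\frac{\log q_{j+1}}{q_j}.$$
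One calls $\theta$ a \emph{Brjuno number} if $\B(\theta)<\infty$. Let $\cN$ be the set of Brjuno numbers for which the real number $\B(\theta)$ is not computable.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $\theta\in\cN$. Let $f_t$ be a computable holomorphic family of rational maps, of any degree $d\geq 2$ and with any number of parameters, which has a persistent cycle of multiplier $e^{2\pi i\theta}$. Then the bifurcation locus is not computable in any rational ball which meets it.}
\medskip

Multipliers of this kind can be very easy to compute.

\begin{corollary}\label{c:explicit}
There is an explicit dense set of numbers $\lambda$ in the unit circle, each computable in polynomial time, such that $\partial\M_\lambda$ is not computable in any rational disk $W$ which meets it. Moreover, the Halting Problem can be solved from any list of rational disks whose union is $W\setminus\partial\M_\lambda$. The same holds for the bifurcation locus of every computable family with a persistent cycle of multiplier $\lambda$.
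\end{corollary}

The next theorem says that the condition $\theta\in\cN$ is sharp, provided that there are no invariant line fields. The case $d=3$ concerns $\partial\M_\lambda$.

\begin{theorem}\label{t:converse}
Let $d\ge3$, let $\theta$ be a computable real number, and let $\lambda=e^{2\pi i\theta}$. Suppose that no map in the family
\begin{equation}\label{e:family}
f_b(z)=\lambda z+b_2z^2+\dots+b_{d-1}z^{d-1}+z^d,\qquad b\in\C^{d-2},
\end{equation}
carries an invariant line field on its Julia set. Then the bifurcation locus of this family is computable if and only if $\theta\notin\cN$.
\end{theorem}

The hypothesis on line fields is the counterpart of Hertling's hypothesis, and it is needed only for the ``if'' part. Ye, Chen and Zhao have proposed a proof of the No Invariant Line Fields Conjecture (\cite{YCZ}, as reported in \cite{GP}), which would make Theorem~\ref{t:converse} unconditional. We have not checked that proof and do not use it. We also do not prove a converse to the Main Theorem for arbitrary families. In the dynamical plane, no conjecture is needed.

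\begin{theorem}\label{t:julia}
Let $f$ be a rational map of degree at least two with computable coefficients and without Herman rings, for instance a computable polynomial. Then $J(f)$ is computable if and only if no Siegel disk of $f$ has its rotation number in $\cN$.
\end{theorem}

If $\lambda$ is algebraic and not a root of unity, then $\log q_{n+1}=O(\log q_n)$ by Baker's theorem \cite{Bak}, so $\theta\notin\cN$. Thus every polynomial with algebraic coefficients has a computable Julia set.

For quadratic polynomials, computability of a Siegel Julia set was known to be equivalent to computability of the conformal radius of the disk \cite{BBY}. The idea of coding an undecidable problem into a Brjuno sum is due to Braverman and Yampolsky \cite{BY,BYbook}; see also \cite{SY}. They obtained quadratic examples with polynomial time parameters under a weak form of the Marmi--Moussa--Yoccoz conjecture. That conjecture is proved for rotation numbers of high type in \cite{CC}.

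Our main tool is Proposition~\ref{p:tail}. It bounds the tail $\B_n(\theta)$ by the error one makes in estimating the conformal radius of a Siegel disk from the first $q_n$ iterates, uniformly in the map. In particular it implies that the rotation number of a Siegel disk is a Brjuno number. This consequence, Douady's conjecture, is not new. It was proved by Yoccoz \cite{Yoc} for quadratic polynomials, by Dudko, Luo and Zhang \cite{DLZ} for all polynomials using a reduction from \cite{BCR}, and by Geyer \cite{Gey} for rational maps. It is also obtained in the preprint \cite{Terms}, which works with Green's functions and Robin constants, as we do. Our argument may overlap with these recent ones. We give it in full because we need the uniform bound on the tails. The scheme of charging each term of the sum to a drop in conformal radius goes back to Buff and Ch\'eritat \cite{BC}.

\section{Preliminaries on Computability}

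\subsection{Basic notions of Computable Analysis}
We follow the conventions of \cite{Wei,BYbook,CRY}. A number is \emph{computable} if an algorithm, given $n$, outputs a rational approximation to it with error less than $2^{-n}$. It is computable \emph{in polynomial time} if the running time is polynomial in $n$. A function is computable if its values can be approximated in this way from approximations of the argument. A statement is \emph{semi-decidable} if there is an algorithm which halts exactly when the statement is true.

A ball in $\C^m$ is \emph{rational} if its center and radius are rational. An open set is \emph{lower-computable} if it is the union of an algorithmically enumerated list of rational balls.

\begin{definition}
Let $W$ be a lower-computable open set and let $X\cap W$ be closed in $W$. We say that $X$ is \emph{computable in $W$} if $W\setminus X$ is lower-computable and the rational balls in $W$ which meet $X$ can be enumerated.
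\end{definition}

When $W$ is the whole space we simply say that $X$ is computable. For compact $X$ this is equivalent to the existence of an algorithm which approximates $X$ in the Hausdorff metric. A computable set is computable in every rational ball.

We use the following standard facts without comment. A connected component of a lower-computable open set is lower-computable, and so is its preimage under a computable map. The roots of a polynomial are computable from its coefficients. The inclusion of a computable compact set in a lower-computable open set is semi-decidable. The last fact also holds in a countable product of closed disks of a fixed rational radius.

If $\theta$ is a computable irrational number, then the sequence $q_n$ is computable. In this case \emph{$\B(\theta)$ is finite and computable if and only if, given a rational $\eps>0$, one can compute an index $n$ with $\B_n(\theta)<\eps$.} Writing $\|x\|$ for the distance from $x$ to the integers, we recall that
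\begin{equation}\label{e:cf}
q_{n+2}\ge2q_n,\qquad \Big|\theta-\frac{p_n}{q_n}\Big|<\frac1{q_nq_{n+1}},\qquad \|m\theta\|>\frac1{2q_n}\ \text{ for }0<m<q_n.
\end{equation}

\subsection{Two lemmas on computable numbers and maps}

\begin{lemma}[Explicit rotation numbers]\label{l:theta}
There is a dense set of Brjuno numbers $\theta\in(0,1)$, each computable in polynomial time, such that the Halting Problem can be solved from approximations of $\B(\theta)$. In particular, these numbers belong to $\cN$.
\end{lemma}

\begin{proof}
Let $n\mapsto(e(n),s(n))$ be Cantor's enumeration of the pairs of positive integers. Put $x_n=4^{-e(n)}$ if Turing machine number $e(n)$ halts on the empty input after exactly $s(n)$ steps, and $x_n=0$ otherwise. Choose the first partial quotients $a_1,\dots,a_{n_0}$ of $\theta$ arbitrarily, and for $n\ge n_0$ set
$$a_{n+1}=2^{\lfloor x_nq_n\rfloor}.$$
The numbers so obtained are dense in $(0,1)$. Since $a_{n+1}q_n\le q_{n+1}\le2a_{n+1}q_n$,
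$$\Big|\frac{\log q_{n+1}}{q_n}-x_n\log2\Big|\le\frac{\log(2q_n)}{q_n}\qquad(n\ge n_0).$$
By \eqref{e:cf}, the difference $\B(\theta)-(\log2)\sum x_n$ is therefore computable. The digits of $\sum x_n$ in base $4$ are all $0$ or $1$, and they record which machines halt.

To find $\theta$ with error less than $2^{-k}$, run the recursion until $q_n\ge2^k$ or $\lfloor x_nq_n\rfloor\ge k$, and output $p_n/q_n$. This takes $O(k)$ rounds. Each round handles integers with $O(k)$ digits, and simulates a machine with number $O(k)$ for $O(k)$ steps.
\end{proof}

\begin{lemma}[Computable continuation]\label{l:continuation}
Let $S\subset\C^m$ be a lower-computable domain. Let $\Phi$ and $\Phi_n$, $n\in\N$, be holomorphic functions on $S$ bounded by $R$, with $\Phi_n$ computable uniformly in $n$. Suppose that $|\Phi_n-\Phi|\le\eps_n$ on some ball, where $\eps_n$ is a computable sequence tending to $0$. Then $\Phi(t)$ is computable, uniformly in the rational point $t\in S$.
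\end{lemma}

\begin{proof}
Shrink the given ball to a rational ball $B_0$ such that the concentric ball $4B_0$ is compactly contained in $S$. Given $t$, search for rational balls $B_1,\dots,B_k$ with $B_{i+1}\Subset2B_i$, $4B_i\Subset S$ and $t\in B_k$. They exist because $S$ is connected. The three circles theorem, applied on complex lines, gives $\sup_{2B_i}|\psi|^2\le\sup_{B_i}|\psi|\cdot\sup_{4B_i}|\psi|$ for $\psi=\Phi_n-\Phi$. Hence $|\Phi_n(t)-\Phi(t)|\le2R(\eps_n/2R)^{2^{-k}}$.
\end{proof}

\section{Preliminaries on dynamics of rational maps}

General references for this section are \cite{Mil,McM}. We write $B(z,r)$ for an open disk, $\D_r=B(0,r)$ and $\D=\D_1$. The conformal radius at $0$ of a simply connected domain $U\ni0$ is denoted by $\rad U$.

\subsection{Stability and bifurcations}
A \emph{computable holomorphic family} is a family $f_t$ of rational maps of a fixed degree $d\ge2$, whose coefficients are computable holomorphic functions on a lower-computable domain $\Lambda\subset\C^m$. It has a \emph{persistent cycle of multiplier $\lambda$} if, for some $p\geq 1$, the map $f_t^p$ has a fixed point $z(t)$ which is holomorphic in $t$ and has multiplier $\lambda$ for all $t$. In this case $\lambda$ is computable.

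Parameters outside $\Bif$ are called \emph{stable}. Passing to an iterate does not change $\Bif$. A critical point $c(t)$ which is holomorphic in $t$ is \emph{passive} at $t_0$ if the maps $t\mapsto f_t^j(c(t))$ form a normal family near $t_0$, and \emph{active} otherwise. We need three known facts.

\begin{itemize}
\item[(S1)] A parameter is stable if and only if the number of attracting cycles is constant near it. Every indifferent cycle at a stable parameter persists, with the same multiplier, for nearby parameters. If the critical points are holomorphic functions of $t$, a parameter is stable if and only if all of them are passive there \cite[Theorem~4.2]{McM}.
\item[(S2)] Near a stable parameter the Julia set follows a holomorphic motion which conjugates the dynamics, preserves the critical points in the Julia set with their multiplicities, and extends to an isotopy of the sphere \cite[\S4.1]{McM}. Thus, on a connected set of stable parameters, the number of critical points in the Fatou set is constant, and an iterate $f_t^k(c(t))$ lies in a given persistent Siegel disk either for all $t$ or for none.
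\item[(S3)] The Lyapunov exponent $L(t)$ of the measure of maximal entropy is continuous and plurisubharmonic, and $\Bif$ is the support of $dd^cL$ \cite{DeM}. Proper analytic subsets are removable for continuous pluriharmonic functions, so no such subset contains a non-empty relatively open part of $\Bif$.
\end{itemize}

\subsection{Siegel disks in a family}
Our first lemma is an effective form of Brjuno's theorem. The proof is the classical counting argument of Siegel and Brjuno \cite{Brj}.

\begin{lemma}[Effective linearization]\label{l:brjuno}
Let $\theta$ be a Brjuno number and $\lambda=e^{2\pi i\theta}$. For every rational $\eps\in(0,1/2)$ there is a rational $\eta(\eps)>0$ with the following property. If $\varphi(\zeta)=\lambda\zeta+O(\zeta^2)$ is holomorphic and $|\varphi(\zeta)-\lambda\zeta|\le\eta(\eps)$ on $\D$, then $\varphi$ has an invariant domain $U$ with $\D_{1-2\eps}\subset U\subset\D$. If $\theta$ and $\B(\theta)$ are computable, then $\eta$ can be chosen computable.
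\end{lemma}

\begin{proof}
Choose $J$ with $e^{2\B_J(\theta)}(1-\eps)\le1-\eps/2$ and put $\eta=\eps^2/(16q_J)$. The formal solution $k(\zeta)=\zeta+\sum_{n\ge2}k_n\zeta^n$ of $\varphi(k(\zeta))=k(\lambda\zeta)$ satisfies
$$|\lambda^{n-1}-1|\,|k_n|\le\eta\sum_{m\ge2}\ \sum_{n_1+\dots+n_m=n}|k_{n_1}\cdots k_{n_m}|,\qquad k_1=1.$$
Hence $|k_n|$ is bounded by a sum over the planar rooted trees with $n$ leaves in which each internal vertex has at least two children. The weight of a tree is the product, over its internal vertices $v$, of $\eta/(4\|(n(v)-1)\theta\|)$, where $n(v)$ is the number of leaves below $v$.

Call $v$ \emph{$j$-small} if $\|(n(v)-1)\theta\|<1/(4q_j)$. By \eqref{e:cf}, such a vertex has $n(v)>q_j$, and $n(v)-n(w)\ge q_j$ if $w$ is another $j$-small vertex below $v$. The $j$-small vertices form a forest under descent. A vertex with at most one child in this forest lies above at least $q_j$ leaves for which it is the nearest $j$-small ancestor. There are at most $n/q_j$ such vertices, and so there are at most $2n/q_j$ vertices in the forest.

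A vertex which is not $J$-small has weight at most $\eta q_J$. One which is $j$-small but not $(j+1)$-small has weight at most $\eta q_{j+1}$. So a tree with $i$ internal vertices has weight at most $(\eps^2/16)^ie^{2n\B_J(\theta)}$. Put $x=1-\eps/2$, and let $s_h$ be the sum of $(\eps^2/16)^ix^n$ over all trees of height at most $h$. Then
$$s_0=x,\qquad s_{h+1}=x+\frac{\eps^2}{16}\cdot\frac{s_h^2}{1-s_h},$$
and by induction $s_h\le1-\eps/4$. It follows that $k$ converges on $\D_{1-\eps}$ and that $|k(\zeta)-\zeta|\le\eps/4$ there. Take $U=k(\D_{1-\eps})$.
\end{proof}

\begin{lemma}[Computable Siegel disks]\label{l:open}
Let $f_t$ be a holomorphic family with $f_t(0)=0$ and $f_t'(0)=\lambda=e^{2\pi i\theta}$, where $\theta$ is a Brjuno number. Let $\Delta_t$ be the Siegel disk at $0$.
\begin{itemize}
\item[(a)] If $\infty\notin\Delta_{t_1}$ and $K\subset\Delta_{t_1}$ is compact, then $K\subset\Delta_t$ for all $t$ near $t_1$.
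\item[(b)] If the family and $\B(\theta)$ are computable, and $\infty\notin\Delta_t$ for all $t$, then the set $\{(t,z):z\in\Delta_t\}$ is open and lower-computable.
\end{itemize}
\end{lemma}

\begin{proof}
Consider rational numbers $\eps\in(0,1/2)$ and $x>1$, a rational ball $W\Subset\Lambda$, and a polynomial $k$ with rational coefficients and $k(0)=0$. Call these data a \emph{certificate} if the polynomial $(k(\zeta)-k(\zeta'))/(\zeta-\zeta')$ has no zeros on $\overline\D_x\times\overline\D_x$ and, for all $t\in\overline W$ and $\zeta\in\overline\D$,
$$f_t(k(\zeta))\in k(\D_x)\quad\text{and}\quad|k^{-1}(f_t(k(\zeta)))-\lambda\zeta|<\eta(\eps).$$
By Lemma~\ref{l:brjuno} and Montel's theorem, a certificate gives $k(\D_{1-2\eps})\subset\Delta_t$ for all $t\in W$.

In the situation of (a), let $h:\D\to\Delta_{t_1}$ be a Riemann map with $h(0)=0$. Choose $y<1$ and $\eps$ with $K\subset h(\D_{y(1-3\eps)})$, and choose $x\in(1,1/y)$. If $k(\zeta)$ is close enough to $h(y\zeta)$ and $W\ni t_1$ is small enough, we get a certificate with $K\subset k(\D_{1-2\eps})$. This proves (a). In the situation of (b), being a certificate is semi-decidable, and we have just seen that the sets $W\times k(\D_{1-2\eps})$ exhaust the set in question.
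\end{proof}

\subsection{Normalized maps and the conformal radius}

\begin{definition}
Let $R>10$ and $\rho\in(0,1)$ be rational. A rational map $f$ is \emph{$(R,\rho)$-normalized} if
\begin{itemize}
\item[(N1)] $0$ is the center of a fixed Siegel disk $\Delta$, and $\D_{10}\subset\Delta\subset\D_R$;
\item[(N2)] $|f(z)|\le1$ for all $z\in\riem\setminus\D_R$;
\item[(N3)] $|f(z)|\ge R$ whenever $z$ is within distance $\rho$ of a pole.
\end{itemize}
\end{definition}

\begin{lemma}[Normalization]\label{l:normal}
A rational map of degree at least two with a fixed Siegel disk is M\"obius conjugate to a normalized map. Suppose that a computable family has a persistent fixed point $z(t)$ with a Brjuno rotation number, and let $t_1\in\Lambda$. Then, on some rational ball containing $t_1$, the conjugacy can be chosen holomorphic and computable in $t$, with $R$ and $\rho$ independent of $t$.
\end{lemma}

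\begin{proof}
The center $z_1$ of the disk is not critical, so it has another preimage $a_1$, which lies outside the disk. We may assume that both points are finite. Conjugate by $K(z-z_1)/(z-a_1)$, where $K$ is an integer so large that $\overline\D_{10}\subset\Delta$. Now $f(\infty)=0$, so $|f|<1$ outside $\D_R$ for a large $R$. Choose $\rho$ so that $|f|>R$ on the closed $2\rho$-neighborhood of the poles. By Koebe's theorem $f(\D_{10})\supset\overline\D$. Since $f$ is injective on $\Delta$, (N2) then gives $\Delta\subset\D_R$.

In a family, conjugate by $K(z-z(t))/(z-a)$. All of the above inclusions and inequalities persist for $(t,a)$ near $(t_1,a_1)$; for the inclusion $\overline\D_{10}\subset\Delta$ this is Lemma~\ref{l:open}(a). Fix a rational $a$ close to $a_1$.
\end{proof}

Let $f$ be normalized, with $f'(0)=\lambda$. We write $r=r(f)=\rad\Delta\in[10,R]$, and we let $h:\D\to\Delta$ be the Riemann map with $h(0)=0$ and $h'(0)=r$. It satisfies $f(h(\zeta))=h(\lambda\zeta)$, and by the Schwarz lemma
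\begin{equation}\label{e:small}
|h^{-1}(z)|\le1/10\quad\text{for }|z|\le1.
\end{equation}
For $T\in\N$, let $r_T=r_T(f)$ be the supremum of $|k'(0)|$ over all holomorphic maps $k:\D\to\C$ such that
\begin{equation}\label{e:adm}
k(0)=0\quad\text{and}\quad|f^j\circ k|\le R\ \text{ on }\D\text{ for }0\le j\le T.
\end{equation}

\begin{lemma}[Approximation from above]\label{l:above}
The numbers $r_T$ decrease to $r$. For rational $x>0$, the inequality $r_T(f)<x$ is semi-decidable, uniformly in $T$, $x$ and the coefficients of $f$.
\end{lemma}

\begin{proof}
Clearly $r_T\ge r_{T+1}\ge r$, and the supremum is attained by Montel's theorem. Let $k$ be a limit of extremal maps as $T\to\infty$. All iterates of $f$ are bounded by $R$ on the domain $k(\D)$. So $k(\D)\subset\Delta$, and $\lim r_T=|k'(0)|\le r$.

We have $r_T<x$ if and only if \eqref{e:adm} fails for every series $k(\zeta)=x\zeta+\sum_{i\ge2}a_i\zeta^i$ with $|a_i|\le R$. The sequences $(a_i)$ for which it fails form a lower-computable open subset of $\overline\D_R^{\,\N}$, and we can semi-decide whether this subset is the whole product.
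\end{proof}

\section{Proof of the Main Theorem}

\subsection{Maps close to the identity}
The iterate $f^q$ has degree $d^q$, but only $O(q)$ critical values. We show here that the number of critical values controls how quickly a map can move away from the identity.

Let $F$ be a rational map of degree at least two with $F(\infty)\ne\infty$. Let $V\subset\C$ be a set of $N\ge2$ points which contains $0$, $F(\infty)$ and all finite critical values of $F$. Put
$$g(z)=F(z)-z,\qquad\delta(z)=\dist(z,V).$$
We say that $F$ is \emph{$\eps$-tame} at $z\in\C\setminus V$ if $|g|\le\eps\delta(z)$ on $B(z,\delta(z)/2)$, and \emph{tame} if this holds with $\eps=1/100$. All constants in this subsection are independent of $F$ and $V$.

\begin{proposition}[Capacity bound]\label{p:capacity}
There are constants $\tau_0\in(0,1/100)$ and $C_0$ with the following property. Let $\gamma\subset\C\setminus V$ be a Jordan curve surrounding $0$. Suppose that $F$ is tame at some point of $\gamma$, and that $|g|\le\tau\delta$ on $\gamma$, where $0<\tau\le\tau_0$. Then there are a bounded domain $\Omega\supset\gamma$ and a Lipschitz function $\chi$ with compact support in $\Omega$, equal to $1$ on $\gamma$, such that
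$$|F^3(z)-z|\le|z|/10\ \text{ on }\Omega\qquad\text{and}\qquad\int|\nabla\chi|^2\le\frac{C_0N}{\log(1/\tau)}.$$
\end{proposition}

The proof needs two lemmas.

\begin{lemma}[Propagation]\label{l:propagation}
For every $\eps>0$ there is $\kappa(\eps)\in(0,1/100)$ with the following property. Suppose that $F$ is tame at $z$, that $|z'-z|\le\delta(z)/10$, and that $|g|\le\kappa(\eps)\delta(z')$ along a path from $z'$ to $\partial B(z',\delta(z')/10)$. Then $F$ is $\eps$-tame at $z'$.
\end{lemma}

\begin{proof}
Note that $0.9\le\delta(z')/\delta(z)\le1.1$. Conjugate by an affine map so that $B(z',\delta(z'))=\D$. Then $|g|\le1/50$ on $\D_{1/4}$. By Rouch\'e's theorem, $F$ has an inverse branch $\phi$ on $\D_{1/5}$ with $|\phi(w)-w|\le1/50$, and $\phi\circ F$ is the identity on $\overline\D_{1/10}$. The disk $\D$ contains neither $F(\infty)$ nor a critical value, so $\phi$ extends to a univalent map $\D\to\C$. Since $|\phi(0)|\le1/50$ and $|\phi'(0)-1|\le1/10$, all such maps $\phi$ lie in one compact family.

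Suppose that the lemma fails for some $\eps$. Take counterexamples $F_n$ with $\kappa=1/n$, and stop each path when it first reaches $\partial\D_{1/10}$. Along a subsequence, the branches $\phi_n$ converge to a map $\phi$, and the paths converge in the Hausdorff metric to a continuum joining $0$ to $\partial\D_{1/10}$. The map $\phi$ is the identity on this continuum, and hence on $\D$. So $\phi_n$ tends to the identity uniformly on $\overline\D_{3/4}$, and $F_n$ tends to the identity uniformly on $\D_{1/2}$. This is a contradiction.
\end{proof}

Call a move from $z$ to $z'$ a \emph{step} if $|z'-z|\le\delta(z)/10$. By the lemma, if $F$ is $\kappa(\eps)/2$-tame at $z$, then it is $\eps$-tame at every point one step away. We can therefore fix $\eps_0\le1/100$ such that $\eps_0$-tameness at $z$ implies tameness at all points within $40$ steps of $z$.

Let $P=(V\cup F(V))\cap\C$, and let $\sigma$ be the density of the hyperbolic metric of $\C\setminus P$. By the Gauss--Bonnet formula,
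\begin{equation}\label{e:area}
\int\sigma^2=2\pi(\#P-1)\le4\pi N.
\end{equation}

\begin{lemma}[Derivative bound]\label{l:derivative}
If $F$ is $\eps_0$-tame at $z$, and $v$ is a point of $V$ nearest to $z$, then
$$\Big|g'(z)-\frac{g(z)}{z-v}\Big|\le C\delta(z)\sigma(z).$$
\end{lemma}

\begin{proof}
Write $\delta=\delta(z)$, and let $\beta$ be the minimum of $\big|\log(|p-v|/\delta)\big|$ over $p\in P\setminus\{v\}$. The hyperbolic density of $\C\setminus\{0,1\}$ at $\zeta$ is at least $1/\big(C|\zeta|(1+|\log|\zeta||)\big)$; see \cite{BP}. Comparison with $\C\setminus\{v,p\}$ gives $\delta\sigma(z)\ge1/(C(1+\beta))$. So it suffices to bound the left side by $C/(1+\beta)$. For $\beta\le100$ this follows from Cauchy's estimate.

Let $\beta>100$. The annulus $A=\{e^{-\beta}\delta<|w-v|<e^\beta\delta\}$ is disjoint from $P$. Every point of the circle $\Gamma=\partial B(v,\delta)$ is at distance between $0.9\delta$ and $\delta$ from $V$, and is therefore within $40$ steps of $z$. Hence $|g|\le\delta/100$ on the $0.45\delta$-neighborhood of $\Gamma$. By Rouch\'e's theorem, each $w$ within distance $\delta/4$ of $\Gamma$ has exactly one preimage $\phi(w)$ in $B(w,\delta/10)$. This defines an inverse branch near $\Gamma$, such that $\phi(F(z))=z$ and $\phi(\Gamma)$ winds once around $v$.

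Since $F$ is an unbranched covering over $A$, and $\Gamma$ generates the fundamental group of $A$, the branch $\phi$ extends to a single-valued injective map on $A$. It omits $v$ and $\infty$, because $F(v)$ and $F(\infty)$ are not in $A$. Thus
$$H(\xi)=\log\big(\phi(v+\delta e^\xi)-v\big)$$
is holomorphic on the strip $|\operatorname{Re}\xi|<\beta$, satisfies $H(\xi+2\pi i)=H(\xi)+2\pi i$, and is univalent. By Koebe's theorem, $|H''/H'|\le4/(\beta-1)$ for $|\operatorname{Re}\xi|\le1$. The mean of $H'$ over any vertical segment of length $2\pi$ is $1$. Therefore $|1/H'-1|\le C/\beta$ for $|\operatorname{Re}\xi|\le1$. At a point $\xi$ with $v+\delta e^\xi=F(z)$ we have $1/H'(\xi)=F'(z)(z-v)/(F(z)-v)$. We conclude that
$$\Big|g'(z)-\frac{g(z)}{z-v}\Big|=\Big|F'(z)-\frac{F(z)-v}{z-v}\Big|\le\frac C\beta,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:capacity}]
Consider
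$$u(z)=\log\frac{|g(z)|}{\delta(z)}=\max_{v\in V}\log\Big|\frac{g(z)}{z-v}\Big|.$$
The second expression defines a continuous map $\C\to[-\infty,\infty]$. It is subharmonic where $u<\infty$, is locally Lipschitz where it is finite, and tends to $0$ at infinity. Put $c=\kappa(\eps_0)/2$, $\ell=\log c-2$ and $\tau_0=e^{2\ell}$. Let $\Omega$ be the component of $\{u<\log c\}$ which contains $\gamma$. It is bounded.

Suppose that $F$ is tame at $z$, and that $z'\in\Omega$ satisfies $|z'-z|\le\delta(z)/10$. The disk $B(z',\delta(z'))$ does not contain $\gamma$, since $\gamma$ surrounds $0\in V$. So $\Omega$ contains a path from $z'$ to $\partial B(z',\delta(z')/10)$. Until it first reaches that circle, we have $|g|\le1.1\,c\,\delta(z')$ along it. By Lemma~\ref{l:propagation}, $F$ is $\eps_0$-tame at $z'$. Thus the points at which $F$ is tame form a non-empty, open and closed subset of the connected set $\Omega\setminus V$, and $F$ is $\eps_0$-tame on all of $\Omega\setminus V$. In particular $|F^3(z)-z|\le3\delta(z)/100\le|z|/10$ there. The points of $\Omega\cap V$ are fixed by $F$, so the first assertion holds.

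Let $E(a,b)$ be the integral of $|\nabla u|^2$ over $\Omega\cap\{a<u<b\}$. For almost every $z$ the nearest point $v\in V$ is unique, and then $|\nabla u|=|g'-g/(z-v)|/|g|$. By Lemma~\ref{l:derivative}, $|\nabla u|\le Ce^{-\ell}\sigma$ almost everywhere on $\Omega\cap\{u>\ell\}$. So \eqref{e:area} gives
$$E(\ell,\ell+1)\le CN.$$
Let $\psi$ be the continuous function which vanishes outside $(\log\tau,\ell+1)$, equals $1$ at $\ell$, and is affine on each of the two remaining intervals. On $\Omega$, the function $\psi\circ u$ is non-negative, Lipschitz and compactly supported. Since $u$ is subharmonic,
$$0\ge\int_\Omega\nabla u\cdot\nabla(\psi\circ u)=\frac{E(\log\tau,\ell)}{\ell-\log\tau}-E(\ell,\ell+1).$$
Define $\chi$ on $\Omega$ by truncating $(\ell-u)/(\ell-\log\tau)$ to the interval $[0,1]$. It has compact support in $\Omega$ and equals $1$ on $\gamma$. Finally,
$$\int|\nabla\chi|^2=\frac{E(\log\tau,\ell)}{(\ell-\log\tau)^2}\le\frac{CN}{\ell-\log\tau}\le\frac{2CN}{\log(1/\tau)},$$
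where the last inequality uses $\tau\le e^{2\ell}$.
\end{proof}

\subsection{The tail of the Brjuno sum}

\begin{proposition}[Tail estimate]\label{p:tail}
There are integers $C_1$ and $Q$, depending only on $d$, $R$ and $\rho$, such that every $(R,\rho)$-normalized map of degree $d\geq 2$ with rotation number $\theta$ satisfies
$$\B_n(\theta)\le C_1\Big(\log\frac{r_{q_n}}r+q_n^{-1/3}\Big)\qquad\text{whenever }q_n\ge Q.$$
\end{proposition}

We prepare the proof with three lemmas. In this subsection constants depend only on $d$, $R$ and $\rho$, and we increase $Q$ finitely many times.

Let $U_T$ be the component containing $0$ of the set $\{z:|f^j(z)|<R\text{ for }0\le j\le T\}$. Each boundary point of $U_T$ lies on an arc of some curve $|f^j|=R$, so $U_T$ is regular for the Dirichlet problem. Let $G_T$ be its Green's function with pole at $0$, and define the \emph{inner radius} $I_T$ by
$$G_T(z)=\log(I_T/|z|)+o(1),\qquad z\to0.$$
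The sequence $I_T$ is non-increasing, and $r\le I_T\le R$.

Call an index $n$ \emph{large} if $\log q_{n+1}\ge\sqrt{q_n}$. In the three lemmas we fix a large index $n$ with $q_n\ge Q$ and write
$$q=q_n,\qquad q'=q_{n+1},\qquad s=q^{-1/3},\qquad Y=\{G_q>s\}.$$
The set $Y$ is a domain containing $0$.

\begin{lemma}[Poles are not enclosed]\label{l:poles}
Every closed curve in $Y$ has winding number zero around every pole $p$ of $f$.
\end{lemma}

\begin{proof}
We construct a homotopy by averaging the iterates of $f$. Let $\omega=e^{2\pi ip_n/q}$. For $x\in[0,1]$ define
$$w_j(x)=\frac1q\sum_{m=0}^{q-1}x^m\omega^{-jm},\qquad S_x^\pm(z)=\sum_{j=0}^{q-1}w_j(x)\,(f^j(z)-p)^{\pm1}.$$
Then $|w_j(x)|\le1$, and $\sum_jw_j(x)\omega^{jm}=x^{m\bmod q}$ for all $m\ge0$. Also $S_1^+(z)=z-p$. By (N1)--(N3) we have $10\le|p|<R$, and $\rho\le|f^j-p|\le2R$ on $U_q$ for $j<q$. Hence $S_x^\pm$ is holomorphic and bounded by $Cq$ on $U_q$.

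Write $(h(\zeta)-p)^{\pm1}=\sum_mb_m^\pm\zeta^m$. These functions are bounded by $C$, so $|b_m^\pm|\le C$. By \eqref{e:cf}, $|\lambda^j-\omega^j|\le2\pi/q'$ for $j\le q$. For $|\zeta|\le1/2$ we get
$$S_x^\pm(h(\zeta))=\sum_mb_m^\pm x^{m\bmod q}\zeta^m+O(q/q')=(h(x\zeta)-p)^{\pm1}+O(2^{-q}+q/q').$$
Let $X$ be one of the functions $S_x^+S_x^--1$ or $S_0^++p$. We have shown that $|X|\le Cq^2$ on $U_q$ and, in view of \eqref{e:small}, that $|X|\le Cq^2e^{-\sqrt q}$ on $\overline\D$. Since $G_q\le\log R$ on $\partial\D$, the maximum principle gives
$$\log|X|\le\log(Cq^2)-\sqrt q\,\frac{G_q}{\log R}\qquad\text{on }U_q\setminus\overline\D.$$
As $s\sqrt q=q^{1/6}$, it follows that $|X|<1$ on $Y$ if $Q$ is large enough. So none of the functions $S_x^+$ vanishes on $Y$, and $S_0^+(Y)$ lies in the disk $B(-p,1)$, which avoids $0$. Thus $z-p=S_1^+(z)$ is null-homotopic as a map $Y\to\C\setminus\{0\}$.
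\end{proof}

\begin{lemma}[Simply connected approximations]\label{l:disks}
There are simply connected domains $Y_0\supset Y_1\supset\cdots$ containing $0$ such that $f(Y_{T+1})\subset Y_T\subset U_T$ and
$$e^{-s}I_{T+q}\le\rad Y_T\le r_T.$$
\end{lemma}

\begin{proof}
Let $Y_0$ be the union of $Y$ and the interiors of all Jordan curves in $Y$. It is a simply connected domain in $\D_R$, and by Lemma~\ref{l:poles} it contains no pole of $f$. Let $Y_{T+1}$ be the component of $Y_0\cap f^{-1}(Y_T)$ containing $0$. By induction these domains are nested and $Y_T\subset U_T$. They are simply connected by the argument principle, because $f$ is holomorphic on $Y_0$. The Riemann map of $Y_T$ satisfies \eqref{e:adm}, so $\rad Y_T\le r_T$.

For $j\le T$ the iterate $f^j$ maps $U_{T+q}$ into $U_q$ and fixes $0$, so $G_q\circ f^j\ge G_{T+q}$. The domain $\{G_{T+q}>s\}$ is therefore contained in $Y_T$. Its inner radius is $e^{-s}I_{T+q}$.
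\end{proof}

\begin{lemma}[One term of the sum]\label{l:term}
We have
$$\frac{\log q'}q\le C\Big(\log\frac{I_{2q}}{I_{2q'}}+s\Big).$$
\end{lemma}

\begin{proof}
We apply Proposition~\ref{p:capacity} to $F=f^q$, with $g(z)=F(z)-z$.

\emph{Step 1: $F$ is close to the identity.}
At least $q'/(2q)$ multiples $T$ of $q$ satisfy $2q\le T\le q'-2q$, and $1\le\rad Y_T\le R$ for all $T$. For one of these multiples,
$$\log\frac{\rad Y_T}{\rad Y_{T+q}}\le\frac{2q\log R}{q'}.$$
Let $k:\D\to Y_{T+q}$ and $k_0:\D\to Y_T$ be the Riemann maps which fix $0$ with positive derivative. Let $A$ be either $k_0^{-1}\circ k$ or $k_0^{-1}\circ F\circ k$. This is a self-map of $\D$ with $A(0)=0$ and $|A'(0)-1|\le Cq/q'$. The function $1-A(\zeta)/\zeta$ has non-negative real part, so the Schwarz lemma gives
$$|A(\zeta)-\zeta|\le\frac{2|A'(0)-1|}{1-|\zeta|}.$$
Moreover $|A(\zeta)|\le|\zeta|$ and $|k_0'(\zeta)|\le R/(1-|\zeta|)$. Comparing the two choices of $A$, we obtain
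\begin{equation}\label{e:close}
|g|\le Cq^3/q'\qquad\text{on }k(\D_{1-1/q}).
\end{equation}

\emph{Step 2: the curve.}
Let $V_0$ consist of $0$, $F(\infty)$ and the finite critical values of $F$. The point $F(\infty)$ is finite by (N1) and (N2), and $\#V_0\le(2d-2)q+2<2dq$. Put $\eta=1/(8dq^2)$. There is $x\in[1-3/q,1-2/q]$ which differs by at least $\eta$ from the modulus of every point of $k^{-1}(V_0)$. Let $D=k(\D_x)$ and $\gamma=\partial D$.

By Koebe's distortion theorem, $|k'|\ge1/(4q)$ on $\partial\D_x$. Put $b=\eta/(16q)$. By the one-quarter theorem,
$$B(z,b)\subset k(\D_{1-1/q})\setminus V_0\qquad\text{for all }z\in\gamma.$$
Form $V$ by adding to $V_0$ one point at distance exactly $b$ from $\gamma$. Then $N\le2dq$, and $\delta\ge b$ on $\gamma$, with equality at some point $z_*$. Put $\tau=1/\sqrt{q'}$. Since $q'\ge e^{\sqrt q}$, we have $\tau\le\tau_0$ and $Cq^3/q'\le\tau b$ when $Q$ is large. By \eqref{e:close}, $F$ is tame at $z_*$ and $|g|\le\tau\delta$ on $\gamma$. Proposition~\ref{p:capacity} provides $\Omega$ and $\chi$ with
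\begin{equation}\label{e:energy}
\int|\nabla\chi|^2\le\frac{Cq}{\log q'}.
\end{equation}

\emph{Step 3: $\Omega\subset U_{2q}$.}
The iterates of $f$ are univalent on $\D_{10}$ and have derivative of modulus $1$ at $0$. By Koebe's theorem they map $\overline\D$ into $\D_2$. Suppose that $z\in\Omega$ and $|f^j(z)|\ge R$ for some $j\le2q$. By (N2), $|f^{j+1}(z)|\le1$, so $|F^3(z)|<2$. Since $|F^3(z)-z|\le|z|/10$, we get $|z|<3$. Then the orbit of $z$ stays in $\Delta\subset\D_R$, a contradiction. The claim follows, because $\Omega$ is connected and $\gamma\subset U_{2q}$.

\emph{Step 4: comparison of radii.}
Redefine $\chi$ to be $1$ on $D$. It has compact support in $U_{2q}$ and still satisfies \eqref{e:energy}. Let $\mu$ be the harmonic measure on the analytic curve $\gamma$, seen from $0\in D$, and let $\Pi$ be its Green potential in $U_{2q}$. The Green's function is superharmonic in each variable, so $\Pi\le G_{2q}$. Hence
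$$\frac1{2\pi}\int|\nabla\Pi|^2=\int\Pi\,d\mu\le\int G_{2q}\,d\mu=\log\frac{I_{2q}}{\rad D}.$$
On the other hand, $1=\int\chi\,d\mu=\frac1{2\pi}\int\nabla\chi\cdot\nabla\Pi$. The Cauchy--Schwarz inequality and \eqref{e:energy} give
$$\frac{\log q'}q\le C\log\frac{I_{2q}}{\rad D}.$$
By Lemma~\ref{l:disks}, $\rad D\ge(1-3/q)e^{-s}I_{T+2q}\ge e^{-2s}I_{2q'}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tail}]
Let $n$ be any index with $q_n\ge Q$. By \eqref{e:cf}, $\sum_{j\ge n}q_j^{-1/3}\le10q_n^{-1/3}$. An index $j$ which is not large contributes less than $q_j^{-1/2}$ to $\B_n(\theta)$. So we may assume that there is a large index $m\ge n$, and we take the first one. Summing Lemma~\ref{l:term} over the large indices, and using that $I_T$ is non-increasing and at least $r$, we get
$$\B_n(\theta)\le C\Big(\log\frac{I_{2q_m}}r+q_n^{-1/3}\Big).$$
Lemma~\ref{l:disks}, for the index $m$ and $T=q_m$, gives
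$$\log I_{2q_m}\le\log r_{q_m}+q_m^{-1/3}\le\log r_{q_n}+q_n^{-1/3},$$
and the proposition follows.
\end{proof}

\subsection{Proof of the Main Theorem}
By Lemma~\ref{l:above} the conformal radius can always be approximated from above. We now extract lower bounds for it from the stable set. They come from the linearizing coordinate of a captured critical point, the quantity which parametrizes the capture components of the cubic family in \cite{Zak}.

Let $f_t$ be a computable family with a persistent cycle of multiplier $\lambda=e^{2\pi i\theta}$, where $\theta$ is a Brjuno number. Passing to an iterate, we assume that the cycle is a fixed point.

\begin{lemma}[Reduction to one critical point]\label{l:one}
Every ball in $\Lambda$ which meets $\Bif$ contains a rational ball $W$ which meets $\Bif$ and has the following properties. After a computable conjugacy, all maps $f_t$, $t\in W$, are $(R,\rho)$-normalized. There is a computable holomorphic critical point $c(t)$ on $W$ which is active exactly on $\Bif\cap W$.
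\end{lemma}

\begin{proof}
Outside a proper analytic subset of $\Lambda$, the number of distinct critical points is constant. By (S3), the given ball contains a smaller one which meets $\Bif$ and on which the critical points are computable holomorphic functions. Among its rational subballs which meet $\Bif$, choose one in which the number of critical points that are active somewhere is minimal. This number is positive by (S1). Let $c$ be one of these critical points. By minimality, $c$ is active somewhere in every rational subball which meets $\Bif$. Activity is a closed condition, so $c$ is active at every point of $\Bif$ in the chosen ball. Now shrink the ball around a point of $\Bif$ and apply Lemma~\ref{l:normal}.
\end{proof}

\begin{lemma}[Effective capture]\label{l:capture}
Let $W$ be as in Lemma~\ref{l:one}. There are a component $S$ of $W\setminus\Bif$ and a holomorphic function $\Phi$ on $S$ such that
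$$|\Phi(t)|<r(f_t)\ \text{ for all }t\in S\qquad\text{and}\qquad\sup_{t\in S}\frac{|\Phi(t)|}{r(f_t)}=1.$$
Given a list of rational balls whose union is $S$, one can compute $\Phi$ at the rational points of $S$.
\end{lemma}

\begin{proof}
Since $c$ is active somewhere in $W$, Montel's theorem gives an integer $k$ and a ball $W_0\subset W$ on which $v(t)=f_t^k(c(t))$ lies in $\D$. For $t\in W_0$ the orbit of $v(t)$ stays in $\Delta_t\subset\D_R$. So $c$ is passive on $W_0$, and $W_0$ lies in a component $S$ of $W\setminus\Bif$. By (S2), $v(t)\in\Delta_t$ for all $t\in S$. Let $h_t:\D\to\Delta_t$ be the normalized Riemann map, and put
$$\zeta(t)=h_t^{-1}(v(t)),\qquad\Phi(t)=r(f_t)\,\zeta(t).$$

Suppose that $\sup_S|\zeta|<1$. Since $W$ is connected and $S\ne W$, there is a point $t_1\in W\cap\partial S$, and it belongs to $\Bif$. Along some sequence $t\to t_1$ in $S$, the maps $h_t$ converge to a bounded map $h$ with $h(0)=0$, $h'(0)\ge10$ and $f_{t_1}(h(\zeta))=h(\lambda\zeta)$. Then $v(t_1)\in h(\D)\subset\Delta_{t_1}$. By Lemma~\ref{l:open}(a), $v(t)\in\Delta_t$ for all $t$ near $t_1$. So $c$ is passive at $t_1$, contrary to Lemma~\ref{l:one}. Thus $\sup_S|\zeta|=1$.

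The functions
$$\Phi_n(t)=\frac1n\sum_{j=0}^{n-1}\lambda^{-j}f_t^j(v(t))=\frac1n\sum_{j=0}^{n-1}\lambda^{-j}h_t(\lambda^j\zeta(t))$$
are holomorphic, uniformly computable, and bounded by $R$ on $S$. The Taylor coefficients of $h_t$ are bounded by $R$, so
$$|\Phi_n(t)-\Phi(t)|\le R\sum_{m\ge2}|\zeta(t)|^m\,\Big|\frac1n\sum_{j=0}^{n-1}\lambda^{j(m-1)}\Big|.$$
The right side tends to $0$ for each $t$, and hence $\Phi$ is holomorphic. On $W_0$ we may replace $|\zeta(t)|$ by $1/10$, by \eqref{e:small}. This gives a computable bound $\eps_n\to0$, and the algorithm of Lemma~\ref{l:continuation} applies.
\end{proof}

The Main Theorem is contained in the following more precise statement.

\begin{theorem}\label{t:main}
Suppose that a computable holomorphic family has a persistent cycle of multiplier $e^{2\pi i\theta}$, where $\theta$ is a Brjuno number. Let $W\subset\Lambda$ be a rational ball which meets $\Bif$. Then there is an algorithm which computes $\B(\theta)$ from any list of rational balls whose union is $W\setminus\Bif$. In particular, if $\theta\in\cN$, then $W\setminus\Bif$ is not lower-computable.
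\end{theorem}

\begin{proof}
We may shrink $W$ as in Lemma~\ref{l:one}. Take $S$ and $\Phi$ from Lemma~\ref{l:capture}, and $C_1$ and $Q$ from Proposition~\ref{p:tail}. From the given list we obtain a list for the component $S$. Given a rational $\eps>0$, search for a rational point $t\in S$, an index $n$ and a rational $x$ such that
$$q_n\ge Q,\qquad q_n^{-1/3}<\eps,\qquad r_{q_n}(f_t)<x<e^\eps|\Phi(t)|.$$
By Lemmas \ref{l:above} and \ref{l:capture}, these conditions are semi-decidable and can be satisfied. So the search stops. Since $|\Phi(t)|<r(f_t)$, Proposition~\ref{p:tail} gives $\B_n(\theta)\le2C_1\eps$. The first $n$ terms of the series thus approximate $\B(\theta)$ with error at most $2C_1\eps$.
\end{proof}

Corollary~\ref{c:explicit} follows from Theorem~\ref{t:main} and Lemma~\ref{l:theta}, since $e^{2\pi i\theta}$ is computable in polynomial time whenever $\theta$ is.

\section{Proofs of Theorems \ref{t:converse} and \ref{t:julia}}

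We recall why basins are lower-computable \cite{BYbook}. A point lies in an attracting basin if and only if its orbit enters a rational disk which some iterate maps compactly into itself. At a parabolic point, write an iterate as $z+Az^{\nu+1}+\cdots$ with $A\ne0$. In the coordinate $w=-1/(\nu Az^\nu)$ it becomes $w+1+O(|w|^{-1/\nu})$. The basin consists of the points whose orbits enter a half-plane $\operatorname{Re}w>K$, where $K$ can be computed from the map and $\nu$. Both descriptions are uniform in parameters, as long as $A\neq0$.

\begin{proof}[Proof of Theorem \ref{t:converse}]
For the family \eqref{e:family}, $L(b)-\log d$ is the sum of the escape rates of the $d-1$ finite critical points \cite{DeM}. It is a non-negative computable function. By (S3), a ball meets $\Bif$ if and only if it compactly contains a rational ball on which the mean of $L$ exceeds the value at the center. So the rational balls which meet $\Bif$ can be enumerated.

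At $b=0$ all critical orbits are bounded, since one of them is and they are permuted by rotations. On the other hand, let $b=(b_2,0,\dots,0)$ with $|b_2|$ large. Then $d-2$ critical values have size comparable to $|b_2|^{d/(d-2)}$, while all points with $|z|\ge C|b_2|^{1/(d-2)}$ escape. So $d-2$ critical points escape on a non-empty open set $O$ of parameters. Thus $L$ is bounded below and not constant, and it cannot be pluriharmonic on $\C^{d-2}$. Hence $\Bif\ne\emptyset$, and the ``only if'' part follows from the Main Theorem.

Suppose now that $\theta\notin\cN$. Call a finite critical point \emph{trapped} if it escapes, converges to an attracting cycle, or falls into the Siegel disk or the parabolic basin of $0$. We count critical points with multiplicity. If $\theta$ is irrational, let $\cH$ be the set of parameters with at least $d-2$ trapped critical points. If $\theta=p/q$ in lowest terms, write $f_b^q(z)=z+A(b)z^{q+1}+\cdots$, and let $\cH$ be the set of parameters with $A(b)\ne0$ and $d-1$ trapped critical points. If $\theta$ is irrational and not a Brjuno number, there is no Siegel disk at $0$, by \cite{DLZ} or by Proposition~\ref{p:tail}. If it is a Brjuno number, Lemma~\ref{l:open}(b) applies. In all cases $\cH$ is open and lower-computable. It remains to show that $\cH$ is the stable set.

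Near a point of $\cH$, each trapped critical point stays in its trap. When $\theta$ is irrational, the remaining critical point is never trapped, because the postcritical set must accumulate on the Cremer point or on the boundary of the Siegel disk \cite{Mil}. So no new attracting cycle can appear, and $\cH$ consists of stable parameters by (S1).

For the reverse inclusion we use two results of McMullen and Sullivan \cite{MS}. First, in any holomorphic family the parameters near which all maps are quasiconformally conjugate are dense. Second, for a polynomial with no invariant line field on its Julia set, the space of quasiconformal deformations has dimension at most the number of finite critical points in the Fatou set minus the number of parabolic cycles. Each conformal conjugacy class meets \eqref{e:family} in a finite set. So each stable component contains a map for which this dimension is at least $d-2$. By (S2), at every stable parameter at least $d-2$ finite critical points lie in the Fatou set, and all $d-1$ do if $\theta$ is rational.

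To see that these critical points are trapped, it suffices to check that $0$ is the only indifferent cycle at a stable parameter. Another one, of period $n$ and multiplier $\mu$, would persist on an open set. The parameters for which $f_b^n$ has a non-zero fixed point of multiplier $\mu$ form a constructible set, which would then be dense and meet $O$. This contradicts the Fatou--Shishikura inequality, by which a polynomial has at most as many non-repelling cycles in $\C$ as non-escaping critical points.

Finally, let $\theta=p/q$, and suppose that $A(b_0)=0$ at a stable parameter $b_0$. For $b$ near $b_0$, the map $f_b^q$ has a constant number $m>q+1$ of fixed points near $0$, counted with multiplicity. By (S2), the only one of them in the Julia set is $0$. So all their multipliers have modulus at most $1$. The sum of these multipliers is holomorphic in $b$ and equals $m$ at $b_0$. By the maximum principle all the multipliers equal $1$. Hence all $m$ points lie in the Julia set and coincide with $0$, and the polynomial $A$ vanishes identically. But for $b\in O$ there is only one cycle of petals, since each cycle attracts a critical point, and so $A(b)\ne0$. This contradiction shows that every stable parameter lies in $\cH$.
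\end{proof}

\begin{proof}[Proof of Theorem \ref{t:julia}]
Let $\Delta$ be a Siegel disk of $f$ with rotation number $\theta$. We normalize its first return map by a computable conjugacy, as in Lemma~\ref{l:normal}. By Proposition~\ref{p:tail}, $\theta$ is a Brjuno number.

If $J(f)$ is computable, then $\Delta$ is lower-computable. Given a rational $\eps>0$, search for a polynomial $k$ with rational coefficients, an index $n$ and a rational $x$ such that
$$k(0)=0,\quad k(\overline\D)\subset\Delta,\quad q_n\ge Q,\quad q_n^{-1/3}<\eps,\quad r_{q_n}<x<e^\eps|k'(0)|.$$
The supremum of $|k'(0)|$ over polynomials satisfying the first two conditions is $r$. So the search stops, and $\B_n(\theta)\le2C_1\eps$. Hence $\theta\notin\cN$.

Conversely, suppose that no rotation number lies in $\cN$. By Lemma~\ref{l:open}(b), applied to a constant family, each of the finitely many Siegel disks is lower-computable. The Fatou set is the union of their iterated preimages and of finitely many attracting and parabolic basins, so it is lower-computable. The repelling periodic points can be enumerated and are dense in $J(f)$. Therefore $J(f)$ is computable.
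\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BP} A.~F.~Beardon and Ch.~Pommerenke, The Poincar\'e metric of plane domains, \emph{J. London Math. Soc.} 18 (1978).

\bibitem{BBY} I.~Binder, M.~Braverman and M.~Yampolsky, On computational complexity of Siegel Julia sets, \emph{Comm. Math. Phys.} 264 (2006).

\bibitem{BY} M.~Braverman and M.~Yampolsky, Computability of Julia sets, \emph{Moscow Math. J.} 8 (2008).

\bibitem{BYbook} M.~Braverman and M.~Yampolsky, \emph{Computability of Julia Sets}, Springer, 2009.

\bibitem{Brj} A.~D.~Brjuno, Analytic form of differential equations, \emph{Trans. Moscow Math. Soc.} 25 (1971).

\bibitem{Terms} \emph{The Brjuno terms for Siegel disks and Herman rings of rational functions}, preprint, arXiv:2612.43911.

\bibitem{BC} X.~Buff and A.~Ch\'eritat, Upper bound for the size of quadratic Siegel disks, \emph{Invent. Math.} 156 (2004).

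\bibitem{BCR} X.~Buff, A.~Ch\'eritat and P.~Roesch, Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points, arXiv:2606.24833.

\bibitem{BH} X.~Buff and C.~Henriksen, Julia sets in parameter spaces, \emph{Comm. Math. Phys.} 220 (2001).

\bibitem{CC} D.~Cheraghi and A.~Ch\'eritat, A proof of the Marmi--Moussa--Yoccoz conjecture for rotation numbers of high type, \emph{Invent. Math.} 202 (2015).

\bibitem{CRY} D.~Coronel, C.~Rojas and M.~Yampolsky, Non computable Mandelbrot-like set for a one-parameter complex family, arXiv:1703.04668.

\bibitem{DeM} L.~DeMarco, Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity, \emph{Math. Ann.} 326 (2003).

\bibitem{DLZ} D.~Dudko, Y.~Luo and R.~Zhang, Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials, arXiv:2610.37468.

\bibitem{GP} N.~Gao and W.~Peng, Local connectivity and rigidity of complex polynomials, arXiv:2612.49748.

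\bibitem{Gey} L.~Geyer, Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type, arXiv:2612.29380.

\bibitem{Her} P.~Hertling, Is the Mandelbrot set computable?, \emph{Math. Log. Q.} 51 (2005).

\bibitem{McM} C.~McMullen, \emph{Complex Dynamics and Renormalization}, Princeton University Press, 1994.

\bibitem{MS} C.~McMullen and D.~Sullivan, Quasiconformal homeomorphisms and dynamics III, \emph{Adv. Math.} 135 (1998).

\bibitem{Mil} J.~Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.

\bibitem{Pen} R.~Penrose, \emph{The Emperor's New Mind}, Oxford University Press, 1989.

\bibitem{SY} I.~O.~Shevchenko and M.~Yampolsky, Computability of Brjuno-like functions, arXiv:2501.04195.

\bibitem{Wei} K.~Weihrauch, \emph{Computable Analysis}, Springer, 2000.

\bibitem{YCZ} Z.~Ye, Z.~Chen and X.~Zhao, No Invariant Line Fields. Part II. Rational Maps, Hexagon preprint 2612.05773v2 (2026).

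\bibitem{Yoc} J.-C.~Yoccoz, \emph{Petits diviseurs en dimension 1}, Ast\'erisque 231 (1995).

\bibitem{Zak} S.~Zakeri, Dynamics of cubic Siegel polynomials, \emph{Comm. Math. Phys.} 206 (1999).

\end{thebibliography}

\end{document}
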